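\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\gnd}{\operatorname{gnd}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lab}[2]{[\,#1\mid #2\,]}
\newcommand{\comb}[1]{\langle #1\rangle}
\newcommand{\fin}{\$}
\newcommand{\SCLEQ}{\text{SCL(EQ)}}

\begin{document}
\title{Two Rigid Equations Are Undecidable,\\ Nested Ones Are NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Rigid Equations Are Undecidable}
\institute{}
\maketitle

\begin{abstract}
  We determine where simultaneous rigid $E$-unification becomes undecidable.
  The problem is NP-complete for one rigid equation and undecidable for three. The case of two has been open since the 1990s.
  We prove it undecidable, for two variables, two fixed ground theories and a single binary function symbol.
  If the left-hand sides are ordered by inclusion, then the problem is NP-complete for any number of equations.
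  As a consequence, refutability with a given number of ground instances is NP-complete for Horn clauses with equality,
  and undecidable for unit clauses plus one clause with two literals.
  In the Horn case we obtain an explicit value for the term bound of the \SCLEQ\ calculus.
\keywords{First-Order Logic with Equality \and Rigid $E$-Unification \and Model-Based Reasoning.}
\end{abstract}

\section{Introduction}

By Herbrand's theorem, every unsatisfiable clause set has finitely many ground instances that are already unsatisfiable.
A calculus searching for them can limit their number or the size of their terms.
Tableau and connection calculi limit the number.
The \SCLEQ\ calculus of Leidinger and Weidenbach~\cite{LW22} limits the size. It reasons on the instances below a ground term $\beta$
and finds a refutation if these are unsatisfiable. Otherwise it gets stuck and has to enlarge $\beta$.
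How large must $\beta$ be, if some given number of instances suffices?

Without equality, unification gives the answer, because a most general unifier produces instances of small depth.
With equality, unification is replaced by \emph{simultaneous rigid $E$-unification}~\cite{GRS87}.
Every branch of a case analysis contributes a \emph{rigid equation} $E\vdash s\approx t$, where $E$ collects the equations of the branch.
One substitution $\theta$ has to satisfy $E\theta\models s\theta\approx t\theta$ on all branches.
For one rigid equation the problem is NP-complete~\cite{GNPS90}. For three it is undecidable~\cite{GV99}.
This leaves the case of two equations, which arises from a single case split.

We prove that two equations are undecidable. We also identify the cause, namely that the two sets of equations are incomparable.
If the sets grow along a chain, as they do in a derivation by unit propagation, then small solutions exist whatever the length of the chain.
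This answers the question about $\beta$ for all clause sets whose non-ground clauses are Horn.

For an example, the formula
\begin{center}
  $(e\approx b\land x\not\approx b)\lor(e\approx a\land x\not\approx a)$
\end{center}
has an unsatisfiable instance because the two rigid equations
\begin{center}
  $\{e\approx b\}\vdash x\approx b \qquad\qquad \{e\approx a\}\vdash x\approx a$
\end{center}
have the common solution $x\mapsto e$. Think of $e$ as an edge from $a$ to $b$.
The first theory sees only its target and the second only its source.
With one such constant for every edge of a graph, a term $x$ can witness that the leaves of one term are successors of the leaves of another.
This is one step of a computation.
However, equality is reflexive and symmetric, so the two theories also admit steps that stand still or go backwards.
Earlier undecidability proofs spend a further rigid equation on a tree automaton that restricts the shape of solutions.
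We run the automaton inside the second theory instead.
It then sees the solution only modulo the first theory and cannot tell $e$ from $b$.
But it can still check a time stamp modulo three on every constant, and we show that this excludes all wrong steps.

\paragraph{Related Work:}
Rigid $E$-unification was introduced by Gallier, Raatz and Snyder~\cite{GRS87}.
Gallier, Narendran, Plaisted and Snyder~\cite{GNPS90} proved a single equation NP-complete.
Our result on nested systems extends theirs, and the idea of reducing a minimal solution by its own equations comes from their work.

Degtyarev and Voronkov~\cite{DV96} showed that the simultaneous problem is undecidable.
Plaisted~\cite{Pla95} strengthened this to ground left-hand sides.
Veanes~\cite{Vea97} reduced the problem to four equations in two variables, and Gurevich and Veanes~\cite{GV99} to three.
One variable is decidable~\cite{DGNVV00}.
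These papers leave two equations open, and we know of no later solution.
We use their \emph{shifted pairing} technique, which compares a list of configurations with a shifted copy of itself.
Ganzinger, Jacquemard and Veanes~\cite{GJV00} proved undecidability of a single constraint if equations are replaced by directed rewrite rules.
Our time stamps obtain the direction from two symmetric relations.

Voda and Komara~\cite{VK95} and Gurevich and Veanes~\cite{GV99} proved it undecidable whether a given number of instances of a formula suffices in Herbrand's theorem.
Calculi avoid the problem by solving rigid equations incompletely and using more instances~\cite{DV98}, or by bounding the admissible terms~\cite{BR15,LW22}.
The handbook chapter~\cite{DV01} surveys the area.

All proofs are collected in an Appendix.
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:theories} constructs the two rigid equations, and Section~\ref{sec:sound} shows the construction sound and complete.
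Section~\ref{sec:nested} treats nested systems and the consequences for clause sets and \SCLEQ.
Section~\ref{sec:discussion} discusses what remains open.
The main contribution is the undecidability of two rigid equations, Theorem~\ref{thm:two}, together with the matching positive result, Theorem~\ref{thm:nested}.

\section{Preliminaries}\label{sec:prelim}

We work over finite signatures with at least one constant. Equality $\approx$ is the only predicate.
Substitutions are written postfix.
A clause is \emph{Horn} if it has at most one positive literal.
By $\|N\|$ we denote the number of occurrences of variables and function symbols in a clause set $N$.

For a set $E$ of equations, $=_E$ is the least congruence on terms that contains $E$.
Variables are treated as constants here, so the equations of $E$ are never instantiated.
If $s=_Et$, then $s\sigma=_{E\sigma}t\sigma$ for every substitution $\sigma$.
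For ground $E,s,t$, the relation $s=_Et$ is equivalent to $E\models s\approx t$.
Congruence closure decides it in time polynomial in the number of distinct subterms~\cite{NO80}.

\begin{definition}[Rigid Equation]
  A \emph{rigid equation} $E\vdash s\approx t$ consists of a finite set $E$ of equations, its \emph{left-hand side}, and an equation $s\approx t$.
  A \emph{system} is a finite sequence of rigid equations $E_j\vdash s_j\approx t_j$, $1\le j\le r$.
  A \emph{solution} maps the variables of the system to ground terms by a substitution $\theta$ such that $s_j\theta=_{E_j\theta}t_j\theta$ for all $j$.
  The system is \emph{nested} if $E_1\subseteq\dots\subseteq E_r$.
\end{definition}

The \emph{subterms} of a system are the subterms of all its left- and right-hand sides, including variables.

\begin{definition}[$m$-Refutable]
  A clause set $N$ is \emph{$m$-refutable} if one can choose at most $m$ ground instances of each of its clauses such that the chosen instances together are unsatisfiable.
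\end{definition}

We need one fact about \SCLEQ.
The calculus is parameterized by a well-founded rewrite ordering $\prec_T$ that is total on ground terms and has finitely many ground terms below each ground term.
Let $\gnd_{\prec_T\beta}(N)$ be the set of ground instances of $N$ whose terms are smaller than $\beta$.
If this set is unsatisfiable, then every regular run with bound $\beta$ that does not use the rule Grow derives $\bot$~\cite{LW22}.

We present ground theories by partial deterministic tree automata.

\begin{definition}[Table]
  Let the signature consist of constants and one binary symbol $f$.
  A \emph{table} consists of a finite set $Q$ of \emph{states}, a state $\val(c)$ for every constant $c$, and a partial map $\delta\colon Q\times Q\to Q$.
  The \emph{value} $\val(f(s,t))$ of a ground term is $\delta(\val(s),\val(t))$ if this is defined.
  Otherwise it is the formal pair $(\val(s),\val(t))$, which is not a state.
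\end{definition}

The following lemma is standard, cf.~\cite{Bra69}.

\begin{lemma}\label{lem:table}
  For every table there is a finite set $E$ of ground equations such that, for all ground terms, $s=_Et$ iff $\val(s)=\val(t)$.
\end{lemma}

For $n\ge1$ we define \emph{combs} by $\comb{s_1}:=s_1$ and $\comb{s_1,\dots,s_n}:=f(s_1,\comb{s_2,\dots,s_n})$.

\section{The Two Theories}\label{sec:theories}

We start with the problem that is to be encoded.

\begin{definition}[Grid]
  A \emph{grid system} $(A,\Box,V,L,F)$ consists of a finite alphabet $A$, a letter $\Box\in A$, a relation $V\subseteq A\times A$ with $(\Box,\Box)\in V$,
  and regular languages $F\subseteq L\subseteq A^+$ such that $F$ contains a word of length at least two.
  We write $w\mathrel{V}w'$ if $w$ and $w'$ have the same length and corresponding letters are related by $V$.
  A \emph{grid} for $u\in A^+$ is a sequence of words
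  \[ w_0\mathrel{V}w_1\mathrel{V}\cdots\mathrel{V}w_T,\qquad T\ge1, \]
  where $w_0=u\Box^k$ for some $k\ge1$, $w_1,\dots,w_T\in L$, and $w_T\in F$.
\end{definition}

\begin{lemma}\label{lem:grid}
  There is a grid system for which it is undecidable whether a given word has a grid.
\end{lemma}

We fix this grid system.
We also fix a morphism $h$ from $A^+$ to a finite semigroup $S$ that recognizes both languages, i.e., $L=h^{-1}(h(L))$ and $F=h^{-1}(h(F))$.
Indices $i$ range over the integers modulo $3$.

\begin{definition}[Constants]\label{def:constants}
  For $a\in A$ and every $i$, let $a_i$ and $\hat a_i$ be new labels. Let $\fin$, $\Diamond$, $\sharp$ be three further labels.
  The signature consists of $f$ and the following constants, each a pair $\lab{p}{q}$ of a \emph{left label} and a \emph{right label}:
  \begin{center}
    $\begin{array}{l@{\quad}l@{\quad}l}
      \text{(K1)} & \lab{a_i}{a_i} & \text{for } a\in A,\\
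      \text{(K2)} & \lab{b_{i+1}}{a_i} & \text{for } (a,b)\in V,\\
      \text{(K3)} & \lab{a_i}{\hat a_i} & \text{for } a\in A,\\
      \text{(K4)} & \lab{b_1}{\Diamond} & \text{for } (\Box,b)\in V,\\
      \text{(K5)} & \lab{\fin}{a_i} & \text{for } a\in A,\\
      \text{(K6)} & \lab{\fin}{\fin}\ \text{ and }\ \lab{\sharp}{\sharp}. &
    \end{array}$
  \end{center}
  We abbreviate the last two constants by $\fin$ and $\sharp$.
\end{definition}

The constants (K1) spell the rows of a grid, and the constants (K2) are the edges between consecutive rows.
The constants (K3) are read by the automaton.
The remaining ones serve the first and the last row.

\begin{definition}[The Theories]\label{def:theories}
  The \emph{first table} assigns to each constant its left label, and its map $\delta$ is empty.
  The \emph{second table} assigns to each constant its right label.
  It has additional states $R_i^\gamma$, for $\gamma\in S$, and $\Lambda_i$, and exactly the transitions
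  \begin{center}
    $\begin{array}{l@{\qquad}l}
      \delta(\hat a_i,\hat b_i)=R_i^{h(ab)} & \delta(\hat a_i,R_i^\gamma)=R_i^{h(a)\gamma}\\[2pt]
      \delta(R_i^\gamma,\fin)=\Lambda_i\ \text{ if }\gamma\in h(F) & \delta(R_i^\gamma,\Lambda_{i+1})=\Lambda_i\ \text{ if }\gamma\in h(L)\\[2pt]
      \delta(\fin,\fin)=\fin & \delta(\Diamond,\Diamond)=\Diamond.
    \end{array}$
  \end{center}
  Let $\val_1,\val_2$ be the value functions of the two tables, and let $E_1,E_2$ be their ground theories according to Lemma~\ref{lem:table}.
\end{definition}

So $\val_1(s)$ is just $s$ with every constant replaced by its left label.
The state $R_i^\gamma$ stands for a row, and $\Lambda_i$ for a list of rows.

\begin{lemma}[Lists]\label{lem:lists}
  A ground term $s$ satisfies $\val_2(s)=\Lambda_1$ iff $s=\comb{r_1,\dots,r_T,z}$ for some $T\ge1$, where
  \begin{enumerate}
    \item each $r_j$ is a comb of constants $\lab{a_j}{\hat a_j}$ whose letters $a$ spell a word $w_j\in L$ of length at least two,
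    \item $w_T\in F$, and
    \item all leaves of $z$ are $\fin$.
  \end{enumerate}
\end{lemma}

Since $F$ contains a word of length at least two, we can fix a ground term $d$ with $\val_2(d)=\Lambda_1$.

\subsection{The Rigid Equations}

For an input word $u=a^{1}\cdots a^{n}$ let
\[ t_u:=\comb{\lab{a^1_0}{a^1_0},\dots,\lab{a^n_0}{a^n_0},\lab{\Box_1}{\Diamond}}. \]
Let $\pi(s,t):=f(f(\sharp,s),f(\sharp,t))$. The system $\mathcal S_u$ consists of the two rigid equations
\[ E_1\vdash x\approx\pi(y,y)\qquad\qquad E_2\vdash x\approx\pi(f(t_u,y),d). \]
The variable $y$ stands for the list of rows, and $x$ for a pair $\pi(x_1,x_2)$.
By the first equation, both components are copies of $y$ with arbitrary right labels.
By the second, $x_2$ is accepted by the automaton, and $x_1$ agrees with $y$ shifted by one row.

\begin{example}
  Consider a grid system with the grid $a\Box\mathrel{V}b\Box\mathrel{V}a\Box$ for $u=a$. We choose
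  \begin{center}
    $\begin{array}{l@{\;}l}
      y   &\mapsto\comb{\ \comb{\lab{b_1}{b_1},\lab{\Box_1}{\Box_1}},\ \comb{\lab{a_2}{a_2},\lab{\Box_2}{\Box_2}},\ \comb{\fin,\fin},\ \fin\ }\\[2pt]
      x_1 &:=\comb{\ \comb{\lab{b_1}{a_0},\lab{\Box_1}{\Diamond}},\ \comb{\lab{a_2}{b_1},\lab{\Box_2}{\Box_1}},\ \comb{\lab{\fin}{a_2},\lab{\fin}{\Box_2}},\ \fin\ }.
    \end{array}$
  \end{center}
  The left labels of $x_1$ are those of $y$.
  Its right labels read $\comb{\comb{a_0,\Diamond},\comb{b_1,\Box_1},\comb{a_2,\Box_2},\fin}$.
  These are the right labels of $f(t_u,y)$, once the tail $f(\comb{\fin,\fin},\fin)$ is collapsed to $\fin$.
  The term $x_2$ is $y$ with (K3) in place of (K1).
\end{example}

\section{Soundness and Completeness}\label{sec:sound}

In this section we show that $\mathcal S_u$ is solvable iff $u$ has a grid. One direction follows the example.

\begin{lemma}[Completeness]\label{lem:complete}
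  If $u$ has a grid, then $\mathcal S_u$ has a solution.
\end{lemma}

For the converse, note that the automaton only controls the left labels of $y$ and $x_1$.
Their leaves could be of any of the kinds (K1) to (K4).
The time stamps rule this out where it matters.

\begin{definition}[Level]
  A ground term has \emph{level} $i$ if the left label of its leftmost leaf is $a_i$ for some $a\in A$.
  If that label is $\fin$ or $\sharp$, the term has no level.
\end{definition}

\begin{lemma}[Orientation]\label{lem:orient}
  Let $s$ be a ground term of level $i+1$ and $s'$ one of level $i$, with $s=_{E_2}s'$. Then either
  \begin{enumerate}
    \item $s=\lab{b_{i+1}}{a_i}$ with $(a,b)\in V$, and $s'=\lab{a_i}{a_i}$, or
    \item $s=f(s_1,s_2)$ and $s'=f(s_1',s_2')$ with $s_1=_{E_2}s_1'$ and $s_2=_{E_2}s_2'$.
  \end{enumerate}
\end{lemma}

The lemma has two effects. It forces every edge to be used in its proper direction,
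and it keeps the automaton from interfering with the comparison of rows.
It would fail for levels modulo two, where the two constants of the first case could change roles.

\begin{lemma}[Soundness]\label{lem:sound}
  If $\mathcal S_u$ has a solution, then $u$ has a grid.
\end{lemma}

\begin{theorem}[Two Rigid Equations]\label{thm:two}
  There are finite sets $E_1,E_2$ of ground equations, over one binary function symbol and finitely many constants, for which the following problem is undecidable:
  given terms $t_1,t_2$ whose only variable is $y$, does the system
  \[ E_1\vdash x\approx t_1\qquad\qquad E_2\vdash x\approx t_2 \]
  have a solution?
\end{theorem}

Neither the number of equations nor the number of variables can be lowered, by~\cite{GNPS90} and~\cite{DGNVV00}.
So the classification by these two parameters is complete.

\begin{corollary}\label{cor:class}
  Solvability of systems with at most $r$ rigid equations and at most $k$ variables is decidable iff $r\le1$ or $k\le1$.
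\end{corollary}

\section{Nested Systems and Clause Sets}\label{sec:nested}

The system in the introduction shows why two equations are hard.
Its solution $x\mapsto e$ can be rewritten to $b$ in the first theory, but then it no longer solves the second equation.
In a nested system, rewriting with $E_j$ does no harm to the later equations. It may harm the earlier ones.
We therefore instantiate the system until the earlier equations hold for all values of the remaining variables.

\begin{definition}[Closed, Width]
  A rigid equation $E\vdash s\approx t$ is \emph{closed} if $s=_Et$. A system is closed if all its equations are.
  Suppose a nested system is not closed, and $E_j\vdash s_j\approx t_j$ is its first equation that is not closed.
  The \emph{width} of the system is the number of classes of $=_{E_j}$ that contain a subterm of the system.
\end{definition}

A closed equation stays closed under instantiation and is solved by every grounding substitution.

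\begin{lemma}[Variable Elimination]\label{lem:elim}
  Let $\mathcal S$ be a solvable nested system that is not closed, and let its width be at most $n$.
  Then there are a variable $x$ of $\mathcal S$ and a term $u$ over the other variables of $\mathcal S$ such that
  \begin{enumerate}
    \item $u$ has at most $n$ distinct subterms,
    \item $\mathcal S\{x\mapsto u\}$ is solvable, and
    \item $\mathcal S\{x\mapsto u\}$ is closed or has width at most $n$.
  \end{enumerate}
\end{lemma}

The last property keeps the size from doubling at each step.

\begin{theorem}[Nested Systems]\label{thm:nested}
  If a nested system $\mathcal S$ with at most $n$ distinct subterms is solvable, then it has a solution $\theta$ such that $\mathcal S\theta$ has at most $n^2$ distinct subterms.
  Solvability of nested systems is NP-complete.
\end{theorem}

For clause sets, the two theorems separate propagation from a single case split.

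\begin{theorem}[Number of Instances]\label{thm:clauses}
  \begin{enumerate}
    \item It is NP-complete to decide, for a Horn clause set $N$ and a number $m$ in unary, whether $N$ is $m$-refutable.
    \item It is undecidable whether $N$ is $1$-refutable, for sets $N$ consisting of unit clauses and one clause with two literals.
  \end{enumerate}
\end{theorem}

Finally we return to the bound of \SCLEQ.
The next result allows arbitrary ground clauses, so it covers ground problems modulo Horn axioms.

\begin{theorem}[A Sufficient Bound]\label{thm:beta}
  Let $N$ be an $m$-refutable clause set whose non-ground clauses are Horn, and let $n:=m\|N\|$.
  Let $\beta$ be $\prec_T$-greater than each of the finitely many ground terms with at most $n^2$ distinct subterms.
  Then $\gnd_{\prec_T\beta}(N)$ is unsatisfiable, and every regular \SCLEQ\ run with bound $\beta$ and without Grow derives $\bot$.
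\end{theorem}

So for these clause sets, a stuck state at this bound certifies that $m$ instances of each clause do not suffice, however large their terms are.

\section{Discussion}\label{sec:discussion}

We have shown that simultaneous rigid $E$-unification is undecidable for two equations and NP-complete for nested systems.
If systems are classified by the inclusion order of their left-hand sides, then chains are exactly the decidable case.

Theorem~\ref{thm:two} carries over to the problems that contain rigid equations.
It is undecidable whether a free variable tableau with two branches can be closed.
A system is solvable iff the existential closure of the conjunction of its implications $\bigwedge E_j\to s_j\approx t_j$ is provable in intuitionistic logic with equality~\cite{DV01}.
Hence that logic is undecidable for two existential quantifiers followed by a conjunction of two Horn clauses.

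For clause sets beyond Theorem~\ref{thm:beta} we do not settle the question about $\beta$.
By Theorem~\ref{thm:clauses}, no computable bound on terms works if the number of instances has to be preserved.
But \SCLEQ\ uses all instances below $\beta$, and additional instances can help a great deal, see Example~\ref{exa:twoinst} in the Appendix.
It remains open whether, for arbitrary $m$-refutable $N$, a term $\beta$ with unsatisfiable $\gnd_{\prec_T\beta}(N)$ can be computed from $N$ and $m$ by a total algorithm.
We also do not know whether the quadratic bound of Theorem~\ref{thm:nested} can be made linear.

\newpage

\section*{Appendix}
\subsection{Proofs and Auxiliary Lemmas}

\subsubsection{Proof of Lemma~\ref{lem:table}}
For every table there is a finite ground $E$ such that $s=_Et$ iff $\val(s)=\val(t)$.
\begin{proof}
  Call a state reachable if it is the value of a ground term, and choose such a term $t_q$ for each reachable $q$.
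  Let $E$ consist of $c\approx t_{\val(c)}$ for all constants $c$, and $f(t_p,t_q)\approx t_{\delta(p,q)}$ for all reachable $p,q$ on which $\delta$ is defined.
  Both sides of each equation have the same value, and having the same value is a congruence. So $s=_Et$ implies $\val(s)=\val(t)$.

  For a formal pair put $t_{(v,w)}:=f(t_v,t_w)$. By induction on $s$ we get $s=_Et_{\val(s)}$ for every ground term $s$. This gives the converse.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:grid}}
There is a grid system for which the existence of a grid is undecidable.
\begin{proof}
  Take a deterministic Turing machine with an undecidable halting problem. We may assume that its tape is infinite to the right only,
  that it never leaves the tape, and that its initial state is not halting.
  Let $G$ consist of the tape symbols and the pairs of a state and a tape symbol.
  A configuration is a word over $G$ with exactly one such pair.

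  Let $A:=G\times G$, so a word over $A$ has two tracks. Let $\Box$ be the pair of two blanks.
  Let $V$ relate $(g,g')$ to $(g',g'')$ for all $g,g',g''\in G$.
  Let $L$ contain the words whose first track is a configuration and whose second track is its successor, the head staying within the word.
  Let $F$ contain those words of $L$ whose second track is halting. Both languages are regular, and they are closed under appending $\Box$.

  Given an initial configuration $c$, let $u$ be the word that has $c$ on both tracks.
  In a grid for $u$, the first track of $w_1$ is $c$ padded with blanks, and the first track of $w_{j+1}$ is the second track of $w_j$.
  So a grid describes a halting computation from $c$.
  Conversely, a halting computation gives a grid if $k$ is large enough.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:lists}}
The terms $s$ with $\val_2(s)=\Lambda_1$ are the lists $\comb{r_1,\dots,r_T,z}$ described in the lemma.
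\begin{proof}
  We inspect the transitions of the second table.
  None leads to $\hat a_i$, so the constant $\lab{a_i}{\hat a_i}$ is the only term with this value.
  Hence the terms with value $R_i^\gamma$ are the combs of such constants, with index $i$, that spell a word $w$ of length at least two with $h(w)=\gamma$.
  The terms with value $\fin$ are those that have only leaves $\fin$.
  A term has value $\Lambda_i$ iff it is $f(r,s')$, where $r$ has a value $R_i^\gamma$, and either $\gamma\in h(F)$ and $s'$ has value $\fin$,
  or $\gamma\in h(L)$ and $s'$ has value $\Lambda_{i+1}$. The claim follows by induction.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:complete}}
If $u$ has a grid, then $\mathcal S_u$ has a solution.
\begin{proof}
  Let $w_0,\dots,w_T$ be a grid for $u$, let $n:=|u|$, and let $\ell>n$ be the common length of the rows.
  We define combs of length $\ell$. In position $p$, let $a$ be the $p$-th letter of $w_{j-1}$ and $b$ the $p$-th letter of $w_j$.
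  \begin{itemize}
    \item For $1\le j\le T$, the comb $y_j$ has the entries $\lab{b_j}{b_j}$, and $r_j$ has the entries $\lab{b_j}{\hat b_j}$.
    \item For $1\le j\le T$, the comb $m_j$ has the entries $\lab{b_j}{a_{j-1}}$, except that $m_1$ has $\lab{b_1}{\Diamond}$ in the positions $p>n$.
    \item The comb $y_{T+1}$ has the entries $\fin$, and $m_{T+1}$ has the entries $\lab{\fin}{a_T}$, where $a$ runs through $w_T$.
  \end{itemize}
  All these constants exist because $w_{j-1}\mathrel{V}w_j$ and $w_0=u\Box^{\ell-n}$. Put
  \begin{align*}
    y\theta&:=\comb{y_1,\dots,y_T,y_{T+1},\fin}, & x_1&:=\comb{m_1,\dots,m_T,m_{T+1},\fin},\\
    x_2&:=\comb{r_1,\dots,r_T,y_{T+1},\fin}, & x\theta&:=\pi(x_1,x_2).
  \end{align*}
  The terms $x_1$, $x_2$ and $y\theta$ have the same shape and the same left labels. So $\theta$ solves the first equation.

  By Lemma~\ref{lem:lists} with $z=f(y_{T+1},\fin)$ we have $x_2=_{E_2}d$. It remains to compare $x_1$ with
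  \[ f(t_u,y\theta)=\comb{t_u,y_1,\dots,y_T,f(y_{T+1},\fin)}. \]
  We have $m_1=_{E_2}t_u$, since the first $n$ right labels agree and the rest of $m_1$ has value $\Diamond$.
  For $1\le j\le T$, the combs $m_{j+1}$ and $y_j$ have the same right labels.
  Finally, $f(y_{T+1},\fin)$ has value $\fin$. So $\theta$ solves the second equation.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:orient}}
Two $E_2$-equal terms $s,s'$ of levels $i+1$ and $i$ are an edge and its source, or they decompose.
\begin{proof}
  Let $v:=\val_2(s)=\val_2(s')$.
  If $v$ is a formal pair, then $s$ and $s'$ are not constants, and their arguments have the components of $v$ as values. This is the second case.

  Otherwise $v$ is a state.
  A term with value $\hat a_k$, $R_k^\gamma$ or $\Lambda_k$ has a leftmost leaf of kind (K3) with index $k$, so it has level $k$.
  A term with value $\Diamond$ has only leaves of kind (K4), so it has level $1$.
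  A term with value $\fin$ or $\sharp$ has no level.
  Since $s$ and $s'$ have different levels, $v$ is none of these states. So $v=a_k$ for some $a$ and $k$.

  No transition leads to $a_k$, so $s$ and $s'$ are constants with this right label.
  Those that have a level are $\lab{a_k}{a_k}$, of level $k$, and $\lab{b_{k+1}}{a_k}$ with $(a,b)\in V$, of level $k+1$.
  Hence $\{i,i+1\}=\{k,k+1\}$. Modulo $3$ this implies $i=k$, which is the first case.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:sound}}
If $\mathcal S_u$ has a solution, then $u$ has a grid.
\begin{proof}
  Let $\theta$ be a solution. Only the constant $\sharp$ has the left label $\sharp$.
  So the first equation gives $x\theta=\pi(x_1,x_2)$ with
  \[ \val_1(x_1)=\val_1(x_2)=\val_1(y\theta). \]
  No transition has the argument $\sharp$, so $\val_2(\pi(s,t))=((\sharp,\val_2(s)),(\sharp,\val_2(t)))$ for all $s,t$.
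  Hence the second equation gives
  \[ x_1=_{E_2}f(t_u,y\theta)\qquad\text{and}\qquad\val_2(x_2)=\Lambda_1. \]

  By Lemma~\ref{lem:lists}, $x_2=\comb{r_1,\dots,r_T,z}$, where $r_j$ spells a word $w_j\in L$ and $w_T\in F$.
  The terms $x_1$ and $y\theta$ have the same shape and left labels as $x_2$. Thus we can write
  \[ x_1=X_0,\quad X_{j-1}=f(m_j,X_j),\qquad y\theta=Y_0,\quad Y_{j-1}=f(y_j,Y_j)\qquad(1\le j\le T), \]
  where $m_j$ and $y_j$ are combs of constants whose left labels spell $w_j$ with index $j$.
  In particular, $X_{j-1}$, $Y_{j-1}$ and all subterms of $m_j$ and $y_j$ have level $j$.

  \emph{The first row.}
  Let $u=a^1\cdots a^n$.
  No transition has a left argument $a_0$. So the values of $t_u$ and of all its non-constant subterms are formal pairs, and so is the value of $f(t_u,Y_0)$.
  Hence $m_1=_{E_2}t_u$ and $X_1=_{E_2}Y_0$.
  Decomposing further, $m_1=\comb{e_1,\dots,e_n,m'}$ with $\val_2(e_p)=a^p_0$ and $\val_2(m')=\Diamond$.
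  Each $e_p$ is a constant of level $1$ with right label $a^p_0$, so it is $\lab{b_1}{a^p_0}$ with $(a^p,b)\in V$.
  Each leaf of $m'$ is $\lab{b_1}{\Diamond}$ with $(\Box,b)\in V$.
  Therefore $u\Box^k\mathrel{V}w_1$, where $k\ge1$ is the number of leaves of $m'$.

  \emph{The other rows.}
  Let $1\le j<T$ and assume $X_j=_{E_2}Y_{j-1}$, which we know for $j=1$.
  These terms have levels $j+1$ and $j$ and are not constants.
  By Lemma~\ref{lem:orient}, $m_{j+1}=_{E_2}y_j$ and $X_{j+1}=_{E_2}Y_j$. The latter is the assumption for $j+1$.
  All subterms of $m_{j+1}$ have level $j+1$, and all subterms of $y_j$ have level $j$.
  So we can apply Lemma~\ref{lem:orient} repeatedly, down to the leaves.
  The two combs have the same length, and corresponding leaves are $\lab{b_{j+1}}{a_j}$ and $\lab{a_j}{a_j}$ with $(a,b)\in V$.
  Reading the left labels, we obtain $w_j\mathrel{V}w_{j+1}$.

  Thus $u\Box^k,w_1,\dots,w_T$ is a grid for $u$.\qed
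\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:class}}
Two rigid equations in two variables are undecidable, and both numbers are optimal.
\begin{proof}
  The signature, $E_1$, $E_2$ and $d$ do not depend on $u$, and $t_u$ is computable from $u$.
  By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\mathcal S_u$ is solvable iff $u$ has a grid. This is undecidable by Lemma~\ref{lem:grid}.
  Solvability is decidable for one equation with any number of variables~\cite{GNPS90},
  and for one variable with any number of equations~\cite{DGNVV00}.\qed
\end{proof}

\subsubsection{Auxiliary Lemma for the Proof of Lemma~\ref{lem:elim}}
Let $T$ be a set of terms that is closed under subterms and contains both sides of all equations of $E$.
Call a term \emph{known} if it is $E$-equal to a term of $T$.

\begin{lemma}\label{lem:known}
  Every subterm of a known term is known.
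\end{lemma}
\begin{proof}
  The terms of $T$ have only known subterms.
  So it suffices to show that this property is preserved when an occurrence of one side of an equation of $E$ is replaced by the other side.
  After the replacement, the subterms at or below that position are in $T$.
  Those above it are $E$-equal to the old ones, and all others are unchanged.\qed
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:elim}}
In a solvable nested system $\mathcal S$ of width at most $n$, some variable can be replaced by a term with at most $n$ distinct subterms, preserving solvability and the bound on the width.
\begin{proof}
  Let $E_j\vdash s_j\approx t_j$ be the first equation that is not closed, and let $T$ be the set of subterms of $\mathcal S$.
  All terms below are built from the signature and the variables of $\mathcal S$.
  We write $[t]$ for the class of $t$ modulo $=_{E_j}$, and use ``known'' with respect to $T$ and $E_j$.

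  It suffices to find a variable $x$, a known term $u$ without $x$ that has at most $n$ distinct subterms, and a solution $\rho$ with $x\rho=u\rho$.
  Then $\rho$ solves $\mathcal S':=\mathcal S\{x\mapsto u\}$.
  Moreover, every subterm of $\mathcal S'$ is $t\{x\mapsto u\}$ for some $t\in T$, or it is a subterm $u'$ of $u$.
  In the second case $u'=_{E_j}t$ for some $t\in T$ by Lemma~\ref{lem:known}, so $u'$ equals $t\{x\mapsto u\}$ modulo $E_j\{x\mapsto u\}$.
  Hence the subterms of $\mathcal S'$ lie in at most $n$ classes modulo $E_j\{x\mapsto u\}$.
  The first $j-1$ equations of $\mathcal S'$ are closed, and the later left-hand sides contain $E_j\{x\mapsto u\}$.
  So $\mathcal S'$ is closed or has width at most $n$.

  Let $\prec$ be a Knuth-Bendix ordering with unit weights and a total precedence.
  Choose a solution $\rho$ that is minimal in the componentwise extension of $\prec$.
  If $x\rho=y\rho$ for two different variables, we take $u:=y$. So assume that different variables have different values.

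  For a subterm $w=g(w_1,\dots,w_l)$, $l\ge0$, of some value of $\rho$ define
  \[ \alpha(w):=\begin{cases} y & \text{if } w=y\rho \text{ for a variable } y,\\ g(\alpha(w_1),\dots,\alpha(w_l)) & \text{otherwise.}\end{cases} \]
  For a variable $x$ with $x\rho=g(w_1,\dots,w_l)$ let $u_x:=g(\alpha(w_1),\dots,\alpha(w_l))$.
  Then $\alpha(w)\rho=w$ and $u_x\rho=x\rho$.
  Let $U$ consist of all terms $u_x$ and all terms $\alpha(w)$, where $w$ is a proper subterm of a value of $\rho$.

  \medskip\noindent
  \emph{Claim: if $u,u'\in U$ and $[u]=[u']$, then $u\rho=u'\rho$.}

  Otherwise, say $u'\rho\prec u\rho$.
  There is a variable $x$ such that $u=u_x$, or $u=\alpha(w)$ for a proper subterm $w$ of $x\rho$.
  In both cases $u\rho$ is a subterm of $x\rho$, and the values of the variables of $u$ are proper subterms of $x\rho$. So $x$ does not occur in $u$.
  It does not occur in $u'$ either, because $u'\rho\prec u\rho\preceq x\rho$.

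  Let $\rho'$ agree with $\rho$, except that one occurrence of $u\rho$ in $x\rho$ is replaced by $u'\rho$.
  Then $u\rho'=u\rho$ and $u'\rho'=u'\rho$.
  Let $i\ge j$. Since $E_j\subseteq E_i$, we have $u=_{E_i}u'$, so $u\rho$ and $u'\rho$ are equal modulo $E_i\rho'$.
  Hence $t\rho$ and $t\rho'$ are equal modulo $E_i\rho'$ for every term $t$.
  It follows that $E_i\rho'$ entails all equations of $E_i\rho$, hence $s_i\rho\approx t_i\rho$, and hence $s_i\rho'\approx t_i\rho'$.
  The equations with index $i<j$ are closed, so $\rho'$ solves them too.
  Thus $\rho'$ is a smaller solution, a contradiction. This proves the claim.

  \medskip
  Suppose that some $u_x$ is known. It does not contain $x$.
  Its subterms belong to $U$ and are known by Lemma~\ref{lem:known}.
  Different subterms of $u_x$ have different $\rho$-instances, because each proper one is determined by its instance through $\alpha$, and these instances differ from $x\rho$.
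  By the claim they lie in different classes.
  So $u_x$ has at most $n$ distinct subterms, and we take $u:=u_x$.

  It remains to refute the assumption that no $u_x$ is known.
  Let $\mathcal B$ be the algebra of all classes $[t]$.
  We change one entry of its operation tables for every variable $x$:
  if $x\rho=g(w_1,\dots,w_l)$, we redefine the value of $g$ at $([\alpha(w_1)],\dots,[\alpha(w_l)])$ to be $[x]$.
  The old value of this entry is $[u_x]$.
  By the claim, different variables change different entries. Call the resulting algebra $\mathcal B'$.

  First, every subterm $w=g(w_1,\dots,w_l)$ of a value of $\rho$ evaluates to $[\alpha(w)]$ in $\mathcal B'$.
  By induction, its arguments evaluate to $[\alpha(w_1)],\dots,[\alpha(w_l)]$.
  If $w=y\rho$, then this entry of $g$ was redefined to $[y]=[\alpha(w)]$.
  Otherwise $\alpha(w)\in U$, and the old value of the entry is $[\alpha(w)]$.
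  Had it been changed, then $[\alpha(w)]=[u_y]$ for some $y$, and the claim would give $w=y\rho$.
  In particular, each $x\rho$ evaluates to $[x]$.

  Second, $t\rho$ evaluates to $[t]$ in $\mathcal B'$ for every $t\in T$.
  For variables we have just seen this.
  For $t=g(t'_1,\dots,t'_l)$, the old value of $g$ at $([t'_1],\dots,[t'_l])$ is $[t]$.
  As no $u_x$ is known, this entry is unchanged.

  So $\mathcal B'$ is a model of $E_j\rho$ in which $s_j\rho$ and $t_j\rho$ have the values $[s_j]$ and $[t_j]$.
  These differ because the $j$-th equation is not closed. This contradicts the fact that $\rho$ is a solution.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:nested}}
A solvable nested system with at most $n$ distinct subterms has a solution with at most $n^2$ distinct subterms, and solvability is NP-complete.
\begin{proof}
  Initially the system is closed or has width at most $n$.
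  We apply Lemma~\ref{lem:elim} until it is closed. Each step removes a variable, so there are at most $n$ steps.
  After a step, every subterm is the instance of an old subterm other than $x$, or a subterm of $u$.
  So a step increases the number of distinct subterms by at most $n-1$, and the closed system has at most $n+n(n-1)=n^2$ of them.
  Mapping its remaining variables to a constant does not increase this number.
  The composition of all these substitutions is the required solution.

  It can be guessed as a directed acyclic graph and checked by congruence closure. So the problem is in NP.
  It is NP-hard already for one rigid equation~\cite{GNPS90}.\qed
\end{proof}

\subsubsection{Auxiliary Lemma for the Proofs of Theorems~\ref{thm:clauses} and~\ref{thm:beta}}

\begin{lemma}\label{lem:horn}
  An $m$-refutable Horn clause set $N$ is $m$-refutable by instances that together have at most $(m\|N\|)^2$ distinct subterms.
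\end{lemma}
\begin{proof}
  We may assume that $N$ does not contain the empty clause.
  Take $m$ variable disjoint copies of each clause, and a substitution $\theta$ that turns them into an unsatisfiable ground set.
  We select copies $D_1,D_2,\dots$ one after the other.
  Let $E_j$ be the set of positive literals of $D_1,\dots,D_{j-1}$.
  As $D_j$ we select any unused copy such that $s\theta=_{E_j\theta}t\theta$ for all its negative literals $s\not\approx t$.
  We stop at the first $D_r$ that has no positive literal.
  This must happen: if no copy could be selected at stage $j$, then the ground terms modulo $E_j\theta$ would be a model of all instances.

  The rigid equations $E_j\vdash s\approx t$, for $1\le j\le r$ and all negative literals $s\not\approx t$ of $D_j$, form a nested system.
  It is solved by $\theta$, and its subterms are those of $D_1,\dots,D_r$, of which there are at most $m\|N\|$.
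  Let $\theta'$ be the solution given by Theorem~\ref{thm:nested}.
  By induction on $j$, every model of $D_1\theta',\dots,D_{j-1}\theta'$ satisfies $E_j\theta'$ and falsifies the negative literals of $D_j\theta'$.
  So $D_1\theta',\dots,D_r\theta'$ is unsatisfiable.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:clauses}}
The property of being $m$-refutable is NP-complete for Horn clause sets, and undecidable for unit clauses plus one clause with two literals.
\begin{proof}
  1. Guess the instances of Lemma~\ref{lem:horn} as a directed acyclic graph, and run the selection process of its proof with congruence closure.
  For hardness, let $s$ be a propositional formula, written as a term over \textsf{nand}.
  Take the truth table of \textsf{nand} over the constants $0,1$ as four ground unit clauses, and add $s\not\approx1$.
  A satisfying assignment makes this set $1$-refutable.
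  If there is none, then the two-element algebra is a model.

  2. Let $E_i\vdash x\approx t_i$, $i=1,2$, be the system $\mathcal S_u$.
  We add binary symbols $p_1,p_2$, constants $c_1,c_2$, and a unary symbol $k^j_e$ for each $j\in\{1,2\}$ and $e\in E_j$.
  The set $N_u$ consists of
  \[ C:=\quad p_1(x,t_1)\approx c_1\ \lor\ p_2(x,t_2)\approx c_2 \]
  and, for $j\in\{1,2\}$ and all $e=(l\approx r)\in E_j$, the unit clauses
  \[ p_j(z,z)\not\approx c_j\qquad\quad k^j_e(p_j(z,z'))\approx l\qquad\quad k^j_e(c_j)\approx r. \]
  We show that $N_u$ is $1$-refutable iff $\mathcal S_u$ is solvable.

  Let $\theta$ solve $\mathcal S_u$. Take $C\theta$, and instantiate the units with index $j$ by $z\mapsto x\theta$ and $z'\mapsto t_j\theta$.
  In a model of these instances, the $j$-th literal of $C\theta$ holds for some $j$.
  Then the equations for the symbols $k^j_e$ yield $E_j$, hence $x\theta\approx t_j\theta$, hence $p_j(x\theta,x\theta)\approx c_j$. This is a contradiction.

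  For the converse we define, for $i\in\{1,2\}$, a model $\mathcal M_i$ of all unit clauses.
  Its elements are the classes $[w]$ of the ground terms of the old signature modulo $E_i$, and three further elements $*_0,*_1,*_2$.
  Let $\bar a:=a$ if $a$ is a class, and $\bar a:=[\sharp]$ otherwise.
  The old constants denote their classes, $f(a,b)$ is computed on the classes $\bar a,\bar b$, and $c_j$ denotes $*_j$. For $e=(l\approx r)$ let
  \[ p_j(a,b):=\begin{cases}*_i&\text{if } j=i\text{ and }\bar a\ne\bar b,\\ *_0&\text{otherwise,}\end{cases}
     \qquad\quad
     k^j_e(a):=\begin{cases}[r]&\text{if } a=*_j,\\ [l]&\text{otherwise.}\end{cases} \]
  All unit clauses hold. Here we use that $p_j$ takes the value $*_j$ only if $j=i$, and then $[l]=[r]$.

  Next we map each ground term $w$ of the new signature to a ground term $w^\circ$ of the old one, independently of $i$.
  Old constants are unchanged, and $f(w_1,w_2)^\circ:=f(w_1^\circ,w_2^\circ)$.
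  We put $k^j_e(c_j)^\circ:=r$, and $k^j_e(w)^\circ:=l$ for $w\ne c_j$. All other terms are mapped to $\sharp$.
  By induction on $w$, if $w$ has the value $a$ in $\mathcal M_i$, then $\bar a=[w^\circ]$.
  The only case that needs comment is $k^j_e(w)$, where $w\ne c_j$ has the value $*_j$. Then $j=i$, so again $[l]=[r]$.

  Now let $N_u$ be $1$-refutable. The units are satisfiable, so some instance $C\theta$ is inconsistent with them.
  Then $C\theta$ is false in $\mathcal M_i$ for both $i$.
  By the definition of $p_i$, this means $(x\theta)^\circ=_{E_i}(t_i\theta)^\circ$.
  Since $t_i$ contains only old symbols, $x\mapsto(x\theta)^\circ$, $y\mapsto(y\theta)^\circ$ solves $\mathcal S_u$.\qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:beta}}
If $N$ is $m$-refutable and its non-ground clauses are Horn, then $\gnd_{\prec_T\beta}(N)$ is unsatisfiable for the stated $\beta$.
\begin{proof}
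  Suppose that $\gnd_{\prec_T\beta}(N)$ has a model $\mathcal M$.
  The ground clauses of $N$ belong to this set, so they hold in $\mathcal M$.
  Replace each non-Horn clause of $N$ by one of its literals that is true in $\mathcal M$.
  The resulting Horn set $N'$ is still $m$-refutable, and $\|N'\|\le\|N\|$.
  By Lemma~\ref{lem:horn}, $\gnd_{\prec_T\beta}(N')$ is unsatisfiable. But $\mathcal M$ is a model of it, a contradiction.
  The statement about runs now follows from the completeness of \SCLEQ~\cite{LW22}.\qed
\end{proof}

\subsection{Further Examples}

\begin{example}[A Second Instance]\label{exa:twoinst}
  The sets $N_u$ from the proof of Theorem~\ref{thm:clauses} are $2$-refutable by small instances, for every $u$.
  Let $g_i:=t_i\{y\mapsto\fin\}$ and instantiate $C$ with $y\mapsto\fin$ and $x\mapsto g_i$, for $i=1,2$:
  \begin{center}
    $p_1(g_1,g_1)\approx c_1\lor p_2(g_1,g_2)\approx c_2\qquad\quad p_1(g_2,g_1)\approx c_1\lor p_2(g_2,g_2)\approx c_2.$
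  \end{center}
  The units $p_j(g_j,g_j)\not\approx c_j$ leave $p_2(g_1,g_2)\approx c_2$ and $p_1(g_2,g_1)\approx c_1$.
  So now $E_1$ and $E_2$ hold at the same time.
  Modulo their union, every constant of Definition~\ref{def:constants} except $\sharp$ equals $\fin$, and $f(\fin,\fin)$ equals $\fin$.
  Hence $t_u$ and $d$ equal $\fin$, and $g_1$ equals $g_2$. This contradicts $p_2(g_2,g_2)\not\approx c_2$.
  Thus \SCLEQ\ refutes $N_u$ with a bound that is computable from $u$, although it is undecidable whether one instance of $C$ would have been enough.
\end{example}

\end{document}
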